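# Short proofs for coset coding over the three user discrete broadcast channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Padakandla and Pradhan exhibited a three user discrete broadcast channel (3-DBC) on which linear codes achieve a rate triple outside the UM-region, the region obtained by superposition and binning of unstructured codes. We give a short proof of this theorem for its full range of parameters. Three inequalities valid for every 3-DBC replace the structural analysis of test channels. One likelihood ratio replaces the cardinality bound and the case analysis behind the rate loss. Our estimates do not depend on the auxiliary alphabets, so they also cover limit points of the region. We further derive the companion rate region based on partitioned coset codes, in its general form, from one collision bound and one union bound.

## I. Introduction

Coding for the broadcast channel began with the superposition technique of Cover [2] and Bergmans [3]. Marton [4] combined superposition with binning, and the extension of her scheme to three receivers yields the UM-region. Padakandla and Pradhan [1] showed that algebraic structure improves on this region. Their first finding [1, Thm. 3] is that, for a binary vector additive 3-DBC, the UM-region misses a triple that linear codes achieve. Their second [1, Thm. 7] is a rate region for the general 3-DBC based on partitioned coset codes (PCC).

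Our main aim is a simpler proof of the first finding. The original proof [1, Sec. VII and Apps. D–F] derives a list of Markov chains and vanishing rates for a test channel that contains the triple. It then characterizes the absence of rate loss on a Gelfand–Pinsker channel [5], reduces the auxiliary alphabet to four letters, and rules out the remaining encoders in eight cases.

We keep the plan of [1], which is to show that the rate loss forces receiver 1 to learn both interfering signals, but we need none of these steps. Our argument also applies directly to sequences of test channels. This matters because the UM-region is a closure and its auxiliary alphabets are unbounded.

Why is no case analysis needed? If precoding loses almost nothing, a certain log-likelihood ratio of the auxiliary variable must lie near one of four distinct numbers. Two of these belong to each value of the interference. The auxiliary variable therefore reveals the interference.

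We also reprove the second finding, which supplies the achievability half of the separation. In [1] a version with three codebooks is analyzed through an eight-term second moment, and the proof for nine codebooks is omitted. We treat any number of codebooks at once.

*Related works:* The capacity of the binary dirty channel is known for a uniform state [7], whereas here the state may have any bias. Our use of Gibbs' inequality is in the spirit of Blahut–Arimoto methods [8]. Bernard and Padakandla [9] prove a rate loss without cardinality bounds for a different, classical-quantum channel, and apply it to a reduced class of unstructured schemes. Spivak and Permuter [10] study binary-output Gelfand–Pinsker channels without input cost. Huang, Liu and Liu [11] show, on other channels, that Marton's region is sub-optimal even for two receivers.

Our achievability proof converts a source code into a channel code by the method of Yassaee, Aref and Gohari [12] and Muramatsu and Miyake [13]. We combine it with the shared parity checks of Körner and Marton [6] and the collision proof of the leftover hash lemma [14]. Sorting collisions by linear dependence appears in [1, App. A] and [15]. Gouiaa and Padakandla [16] use a related likelihood encoder for coset codes.

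Section II contains definitions. Section III states the sub-optimality theorem, and Section IV treats the PCC-region. After concluding remarks in Section V, we prove the sub-optimality theorem in Section VI. Numbered items of [1] refer to its arXiv version.

## II. Definitions and the UM-region

### A. Notation

All alphabets are finite and logarithms are to base 2. We write $h$ for binary entropy, $a*b=a(1-b)+(1-a)b$, and $\oplus$ for addition in a finite field. We let
$$I(A;B;C|D)=H(A|D)+H(B|D)+H(C|D)-H(A,B,C|D).$$

A sequence is $\epsilon$-typical if each symbol has relative frequency between $1-\epsilon$ and $1+\epsilon$ times its probability. We use the following standard facts [17, Ch. 2].

- An i.i.d. sequence is typical with probability tending to 1.
- A symbolwise function of a typical sequence is typical.
- If $(a^n,b^n)$ is typical, then $-\frac1n\log p(a^n|b^n)$ lies between $(1-\epsilon)H(A|B)$ and $(1+\epsilon)H(A|B)$. Hence at most $2^{n(1+\epsilon)H(A|B)}$ sequences $a^n$ are jointly typical with a given $b^n$.

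### B. Channel and capacity region

A 3-DBC is a memoryless channel with input $X$, outputs $Y_1,Y_2,Y_3$ and input cost $\kappa\ge0$. Receiver $j$ must decode the $j$th of three independent uniform messages. The capacity region $\mathbb C(\tau)$ is the closure of the set of rate triples attainable with vanishing average error probability and average cost per symbol at most $\tau+o(1)$. It is convex, by time sharing.

A *test channel* is a joint law of some auxiliary variables, $X$ and the outputs, in which the outputs are generated from $X$ by the channel and $\mathbb E\kappa(X)\le\tau$.

### C. The UM-region

The UM-region uses auxiliary variables $Q,W,U_{12},U_{23},U_{31},V_1,V_2,V_3$. Let $(i,j,k)$ range over the cyclic shifts of $(1,2,3)$, and put
$$\begin{aligned}
Z&=(Q,W,U_{12},U_{23},U_{31}), & Z_i&=(Q,W,U_{ij},U_{ki}),\\
J&=I(U_{12};U_{23};U_{31}|Q,W), & J_i&=I(U_{ij};U_{ki}|Q,W),\\
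\Gamma&=I(V_1;V_2;V_3|Z), & E_i&=I(V_i;U_{jk}|Z_i).
\end{aligned}$$
The rates are split as $R_i=K_i+K_{ij}+L_{ki}+T_i$, and there are binning rates $S_i,S_{ij}$. All these numbers are nonnegative. The seven codebooks have rates
$$\rho_0=K_1+K_2+K_3,\qquad \rho_{ij}=K_{ij}+L_{ij}+S_{ij},\qquad \rho_i=T_i+S_i .$$

**Definition 1.** Let $\bar\alpha(\tau)$ be the closure of the set of triples for which some test channel and some choice of these numbers satisfy, for every $i$,
$$S_{ij}+S_{ki}\ge J_i,\tag{1}$$
$$S_1+S_2+S_3+S_{12}+S_{23}+S_{31}\ge J+\Gamma+E_1+E_2+E_3,\tag{2}$$
$$\rho_i\le I(V_i;Y_i|Z_i),\tag{3}$$
$$\rho_0+\rho_{ij}+\rho_{ki}+\rho_i\le I(Z_i,V_i;Y_i|Q)+J_i.\tag{4}$$

Every information quantity here is conditioned on $Q$. A time sharing variable can thus be absorbed into $Q$, so $\bar\alpha(\tau)$ is convex.

The UM-region $\alpha_{\mathscr U}(\tau)$ is the closed convex hull of the triples satisfying eleven families of bounds [1, (1)–(11)]. Those numbered (2), (6), (7) and (11) there are the strict forms of our (1)–(4). Therefore $\alpha_{\mathscr U}(\tau)\subseteq\bar\alpha(\tau)$.

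## III. Sub-optimality of the UM-region

**Example 1** ([1]). The input is a triple of bits $(X_1,X_2,X_3)$ with cost $X_1$, and $\tau\in(0,\frac12)$. The outputs are
$$Y_1=X_1\oplus X_2\oplus X_3\oplus N_1,\qquad Y_2=X_2\oplus N_2,\qquad Y_3=X_3\oplus N_3 .$$
The noise bits are independent of each other and of the input, with $P(N_j=1)=\delta_j\in(0,\frac12)$.

Write $X_\oplus=X_2\oplus X_3$, $\gamma=\tau*\delta_1$, and
$$C_1=h(\gamma)-h(\delta_1),\qquad C_2=1-h(\delta_2),\qquad C_3=1-h(\delta_3).$$

**Theorem 1** ([1, Thm. 3]). *If $h(\delta_2)+h(\delta_3)<1+h(\gamma)$, then $(C_1,C_2,C_3)\notin\alpha_{\mathscr U}(\tau)$.*

Section VI shows that this triple is not even in $\bar\alpha(\tau)$. Section IV-C shows that it is achievable when $\gamma\le\min\{\delta_2,\delta_3\}$. Together these give the separation.

**Corollary 1.** *If $\gamma\le\min\{\delta_2,\delta_3\}$ and $h(\delta_2)+h(\delta_3)<1+h(\gamma)$, then $(C_1,C_2,C_3)\in\mathbb C(\tau)\setminus\alpha_{\mathscr U}(\tau)$.*

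## IV. Rate regions from partitioned coset codes

### A. The coding theorem

We describe a coset code by its syndrome rate $r$ and its message rate $t$.

**Definition 2.** A *layout* consists of:

- a finite set $\mathcal I$ of labels, partitioned into sets $\mathcal I_1,\mathcal I_2,\mathcal I_3$ owned by the three users;
- a finite field $\mathbb F_a$ for each label $a$;
- a collection $\mathcal P$ of disjoint pairs $s=(a,b)$, where $a$ and $b$ have different owners and $\mathbb F_a=\mathbb F_b$.

The list $\mathcal D_j$ of receiver $j$ consists of the labels in $\mathcal I_j$ and the pairs having no member in $\mathcal I_j$.

Consider a test channel with auxiliary variables $Q$ and $U_a\in\mathbb F_a$, and numbers $r_a,t_a\ge0$, for $a\in\mathcal I$. For a pair $s=(a,b)$ put $U_s=U_a\oplus U_b$ and $r_s=\min\{r_a,r_b\}$. For a set $\mathcal D$ write $U_{\mathcal D}=(U_d:d\in\mathcal D)$ and $r(\mathcal D)=\sum_{d\in\mathcal D}r_d$, and define $t(\cdot)$ likewise.

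**Theorem 2.** *The triple $(t(\mathcal I_1),t(\mathcal I_2),t(\mathcal I_3))$ belongs to $\mathbb C(\tau)$ if the following two conditions hold.*

*(i) For all $\mathcal A\subseteq\mathcal I$ and $\mathcal B\subseteq\mathcal P$, not both empty, such that no pair in $\mathcal B$ meets $\mathcal A$, and for all nonzero scalars $\theta_s$,*
$$r(\mathcal A)+t(\mathcal A)+r(\mathcal B)<H\big(U_{\mathcal A},\,(U_a\oplus\theta_sU_b)_{s=(a,b)\in\mathcal B}\,\big|\,Q\big).\tag{5}$$

*(ii) For every $j$ and every $\mathcal D\subseteq\mathcal D_j$ containing a label of $\mathcal I_j$,*
$$r(\mathcal D)\ge H(U_{\mathcal D}|U_{\mathcal D_j\setminus\mathcal D},Y_j,Q).\tag{6}$$

### B. Proof of achievability

Increase every $r_a$ slightly, so that (6) is strict and (5) persists. Choose $\epsilon>0$ so that both remain strict when their right sides are multiplied by $1\pm\epsilon$.

*A source experiment.* Draw $n$ independent copies of the test channel. Independently, draw uniformly random matrices $\mathsf H_a$ and $\mathsf G_a$ over $\mathbb F_a$. They have $n$ columns, and $\lfloor nr_a/\log|\mathbb F_a|\rfloor$ and $\lfloor nt_a/\log|\mathbb F_a|\rfloor$ rows respectively. The matrices are independent, except that for each pair $s=(a,b)$ the shorter of $\mathsf H_a,\mathsf H_b$ consists of the leading rows of the other. Call this shorter matrix $\mathsf H_s$.

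Let $\Omega$ comprise $Q^n$ and all the matrices, and put
$$F_a=\mathsf H_aU_a^n,\qquad M_a=\mathsf G_aU_a^n,\qquad F=(F_a)_{a\in\mathcal I},\qquad M=(M_a)_{a\in\mathcal I}.$$
Thus $F_a$ names a coset, and $M_a$ names a cell in a partition of that coset. Appendices A and B prove the next two lemmas.

**Lemma 1.** *The law of $(\Omega,F,M)$ is within $o(1)$ in total variation of the law in which $\Omega$ is unchanged and $(F,M)$ is uniform and independent of $\Omega$.*

**Lemma 2.** *For each $j$, some function of $(\Omega,F,Y_j^n)$ equals $(M_a:a\in\mathcal I_j)$ with probability $1-o(1)$.*

*The channel code.* Now let $(F,M)$ be uniform and independent of $\Omega$. Reveal $(\Omega,F)$ to all terminals, and regard $(M_a:a\in\mathcal I_j)$ as the message of user $j$. The encoder draws $X^n$ from its conditional law given $(\Omega,F,M)$ in the source experiment, and sends a fixed word if that law is undefined. The receivers use the functions of Lemma 2.

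The two experiments generate the input and outputs from $(\Omega,F,M)$ by the same kernel. By Lemma 1 their joint laws differ by $o(1)$.

Fix $\eta>0$. Call an outcome bad if a receiver errs or the cost per symbol exceeds $\tau+\eta$. By Lemma 2 and the law of large numbers, bad outcomes have probability $o(1)$ in the source experiment, and hence also for the channel code.

The messages are independent of $\Omega$, $F$ and the encoder's random seed. Fix values of these three for which the probability of a bad outcome is $o(1)$. The resulting deterministic code has rates $t(\mathcal I_j)-o(1)$, vanishing error probability, and average cost at most $\tau+\eta+o(1)$. Since $\eta$ is arbitrary, the theorem follows. ∎

### C. Application to Example 1

Suppose $\gamma\le\min\{\delta_2,\delta_3\}$. Take $Q$ constant, $\mathcal I_j=\{j\}$, the single pair $s=(2,3)$, and $U_j=X_j\in\mathbb F_2$. Let the input bits be independent, with $P(X_1=1)=\tau$ and $X_2,X_3$ uniform. Put $r_j=H(X_j)-C_j$ and choose any $t_j\in[0,C_j)$.

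Then $r_j+t_j<H(X_j)$ and $h(\gamma)\le r_s<1$, so (5) holds by independence. The bounds (6) hold because $r_j=H(X_j|Y_j)$ for $j=2,3$, while
$$H(X_1|X_\oplus,Y_1)=r_1,\qquad H(X_1,X_\oplus|Y_1)=r_1+h(\gamma)\le r_1+r_s .$$
Hence $(C_1,C_2,C_3)\in\mathbb C(\tau)$.

### D. The PCC-region

**Corollary 2** ([1, Thm. 7]). *The PCC-region of every 3-DBC is contained in $\mathbb C(\tau)$.*

*Proof.* For $\{i,j,k\}=\{1,2,3\}$, let user $j$ own $U_{ji}\in\mathbb F_{\pi_i}$, $U_{jk}\in\mathbb F_{\pi_k}$ and $V_j$, with the alphabet of $V_j$ embedded in any finite field. Pair $U_{ij}$ with $U_{kj}$. In terms of the parameters of [1, Def. 8], measured in bits, set
$$t_{ij}=T_{ij},\quad r_{ij}=\log\pi_j-S_{ij}-T_{ij},\qquad t_j=L_j,\quad r_j=H(V_j|Q)-K_j-L_j .$$
The encoder bounds of that definition become (5). Its decoder bounds become (6), the different families corresponding to whether $\mathcal D$ contains $V_j$, the pair, both or neither. The bounds with a single label give $r_a\ge0$. Theorem 2 applies, and $\mathbb C(\tau)$ is closed and convex. ∎

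*Remark 1.* We read [1, Def. 8] with its misprints corrected. The pair in the encoder bound is $(ij,kj)$, since the printed variables $U_{ji},U_{jk}$ need not lie in the same field. Also, $H(V_j)$ is conditioned on $Q$, all rates have the same unit, and the empty case of the encoder bound, which reads $0>0$, is omitted.

*Remark 2.* The two preliminary regions of [1] come from layouts with one pair $(U_2,U_3)$, whose members have $r=(1-S_j)\log\pi$ and $t=T_j\log\pi$. Five labels give [1, Def. 7], with $R_1=L_1$. Three labels give [1, Def. 6], when its encoder bounds on $U_2\oplus U_3$ are imposed on every $U_2\oplus\theta U_3$ with $\theta\ne0$, as they are used in [1, App. A].

We do not claim the eliminated form [1, Def. 5], which as printed lacks a bound. For independent uniform bits $Y_2=U_2$ and $Y_3=U_3$, with $V_1=U_2\oplus U_3$ and $Y_1$ constant, it admits the unachievable triple $(\frac15,\frac15,\frac15)$.

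## V. Concluding remarks: counting the shared codebooks

In the UM scheme, every codebook that is not private is decoded by at least two receivers. This count is the source of the sum-rate bounds in the next section. A pair of coset codes escapes it, because the third receiver decodes their sum without decoding either one. We have not revisited the separate converse for the non-additive example of [1].

## VI. Proof of Theorem 1

We first reduce (1)–(4) to three inequalities that hold for any 3-DBC. Put
$$A_i=I(V_i;Y_i|Z),\qquad B_i=I(Z,V_i;Y_i),\qquad R_\Sigma=R_1+R_2+R_3 .$$

**Lemma 3.** *The bounds (1)–(4) imply*
$$R_i\le B_i,\tag{7}$$
$$R_\Sigma+\Gamma\le A_1+B_2+B_3,\tag{8}$$
$$2R_\Sigma\le\sum_{i=1}^3(A_i+B_i).\tag{9}$$

*Proof.* The right side of (3) is at most $I(V_i;Y_i,U_{jk}|Z_i)=A_i+E_i$. The right side of (4) is at most $B_i+J_i$. Subtracting (1) from (4) gives (7).

Let $\rho$ be the sum of the seven codebook rates. By (2),
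$$\rho\ge R_\Sigma+J+\Gamma+E_1+E_2+E_3 .$$
Also, $J=J_i+I(U_{jk};U_{ij},U_{ki}|Q,W)\ge J_i+J_j$.

Add (3) for $i=1$ to (4) for $i=2,3$. Every codebook is counted at least once, so $\rho\le A_1+E_1+B_2+B_3+J$. This gives (8).

Add (3) and (4) for all $i$. Every codebook is counted at least twice, so $2\rho\le\sum_i(A_i+B_i+E_i)+2J$. This gives (9). ∎

The second ingredient is the rate loss, proved in Appendix C.

**Lemma 4.** *There is a constant $c>0$, depending only on $\tau$ and $\delta_1$, with the following property. Let $X,S$ be bits with $P(X=1)\le\tau$. Let $Y=X\oplus S\oplus N$, where $N$ is Bernoulli$(\delta_1)$ and independent of $(Z,V,X,S)$. Then*
$$\Delta:=C_1-I(V;Y|Z)+I(V;S|Z)$$
*is nonnegative, and if $\Delta\le c/2$, then*
$$2\delta_1H(S|Z)\le\Delta+h(\Delta/c).$$

*Proof of Theorem 1.* Suppose $(C_1,C_2,C_3)\in\bar\alpha(\tau)$. Then there is a sequence of test channels and rates satisfying (7)–(9) with $R_i\to C_i$. All limits below are along this sequence.

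*Stage 1: $(Z,V_j)$ almost determines $X_j$, for $j=2,3$.* Let $e_j$ be the least error probability in guessing $X_j$ from $(Z,V_j)$. By concavity, $h(e*\delta_j)\ge h(\delta_j)+2eC_j$ for $0\le e\le\frac12$. Applying this for each value of $(Z,V_j)$ and using (7),
$$R_j\le B_j\le1-H(Y_j|Z,V_j)\le(1-2e_j)C_j .$$
Thus $B_j\to C_j$ and $e_j\to0$. By Fano's inequality, $H(X_j|Z,V_j)\to0$. Consequently,
$$\Gamma=I(V_2;V_3|Z)+I(V_1;V_2,V_3|Z)\ge I(X_2;X_3|Z)+I(V_1;X_\oplus|Z)-o(1).\tag{10}$$

*Stage 2: $Z$ alone almost determines $X_2$ and $X_3$.* Apply Lemma 4 with $(V,X,S,Y)=(V_1,X_1,X_\oplus,Y_1)$, so that $\Delta=C_1-A_1+I(V_1;X_\oplus|Z)$. Substituting (10) into (8) gives
$$\Delta+I(X_2;X_3|Z)\le o(1).$$
Both terms are nonnegative, so both tend to zero. Lemma 4 yields $H(X_\oplus|Z)\to0$, and hence $A_1\to C_1$. Moreover,
$$A_2\le H(X_2|Z)=I(X_2;X_3|Z)+H(X_\oplus|X_3,Z)\to0,$$
and likewise $A_3\to0$.

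*Stage 3: receiver 1 must carry the sum rate.* Insert these limits and $B_1\le1-h(\delta_1)$ into (9). We obtain
$$C_1+C_2+C_3\le1-h(\delta_1).$$
This says $1+h(\gamma)\le h(\delta_2)+h(\delta_3)$, contrary to the hypothesis. ∎

## Appendix A: Uniformity of syndromes and messages

We prove Lemma 1. Fix $Q^n=q^n$. For $u=(u_a^n)_{a\in\mathcal I}$, let $\mu(u)=p(u|q^n)$ if $(q^n,u)$ is typical, and $\mu(u)=0$ otherwise. Let $m\le1$ be the total mass of $\mu$.

Let $\Phi$ be the random map $u\mapsto(F,M)$, let $\mathsf N$ be the size of its codomain, and let $\nu$ be the image of $\mu$ under $\Phi$. By the Cauchy–Schwarz inequality,
$$\Big(\mathbb E\sum_\phi\Big|\nu(\phi)-\frac m{\mathsf N}\Big|\Big)^2\le\sum_{u,u'}\mu(u)\mu(u')\,\mathsf N\,P\big(\Phi(u)=\Phi(u')\big)-m^2.\tag{11}$$

Assign to $(u,u')$ a pattern $(\mathcal A,\mathcal B,\theta)$ as follows. With $d=u-u'$, let $\mathcal A=\{a:d_a=0\}$. Let $\mathcal B$ consist of the pairs $s=(a,b)$ not meeting $\mathcal A$ for which $d_a\oplus\theta_sd_b=0$ for some $\theta_s$. This scalar is unique and nonzero.

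A uniform row over $\mathbb F$ annihilates a set of vectors of rank $k$ with probability $|\mathbb F|^{-k}$. Multiplying over the rows gives
$$\mathsf N\,P\big(\Phi(u)=\Phi(u')\big)\le2^{n(r(\mathcal A)+t(\mathcal A)+r(\mathcal B))}.$$
In particular, the pattern with $\mathcal A=\mathcal B=\emptyset$ contributes at most $m^2$ to the sum in (11).

For any other pattern, let $L$ be the tuple whose entropy appears in (5). Then $u$ and $u'$ give the same value of $L^n$. For fixed $u$ with $\mu(u)>0$, such $u'$ have total mass at most $2^{-n(1-\epsilon)H(L|Q)}$. By (5), the contribution of this pattern is exponentially small.

The number of patterns does not depend on $n$, so (11) is $o(1)$ uniformly in $q^n$. Restoring the atypical $u$ and replacing $m/\mathsf N$ by $1/\mathsf N$ adds at most $2(1-m)$ to the $\ell_1$ distance. The average of $1-m$ over $Q^n$ tends to zero. ∎

## Appendix B: The decoding error

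We prove Lemma 2. Receiver $j$ knows $\mathsf H_dU_d^n$ for every $d\in\mathcal D_j$. For a pair $(a,b)$, it obtains this by adding the leading entries of $F_a$ and $F_b$. It picks any tuple $(\hat u_d^n)_{d\in\mathcal D_j}$ that has these syndromes and is jointly typical with $(Q^n,Y_j^n)$, and outputs $(\mathsf G_a\hat u_a^n)_{a\in\mathcal I_j}$.

The true tuple qualifies with probability $1-o(1)$. An error then requires another qualifying tuple, which differs from the true one exactly on some set $\mathcal D$ containing a label of $\mathcal I_j$.

For given $\mathcal D$, there are at most $2^{n(1+\epsilon)H(U_{\mathcal D}|U_{\mathcal D_j\setminus\mathcal D},Y_j,Q)}$ typical candidates. The matrices $\mathsf H_d$, $d\in\mathcal D_j$, are independent of each other and of the source sequences. Each candidate therefore has the correct syndromes with probability $O(2^{-nr(\mathcal D)})$. By (6), the union bound tends to zero. ∎

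## Appendix C: Rate loss on the binary dirty channel

We prove Lemma 4. Write $\delta=\delta_1$, so that $0<\delta<\gamma<\frac12$. Let $q(y|s)$ be the binary symmetric channel with crossover probability $\gamma$. Define the conditional laws
$$w(v|s,z)=\sum_yq(y|s)\,p(v|y,z),\qquad \tilde p(y|z,v,s)=\frac{q(y|s)\,p(v|y,z)}{w(v|s,z)} .$$
Because of the noise, $p(v|y,z)>0$ for both values of $y$ whenever $p(z,v)>0$. We have
$$\begin{aligned}
C_1-\Delta&=\mathbb E\log\frac{p(V|Y,Z)}{p(V|S,Z)}
\le\mathbb E\log\frac{p(V|Y,Z)}{w(V|S,Z)}
=\mathbb E\log\frac{\tilde p(Y|Z,V,S)}{q(Y|S)}\\
&\le h(\gamma)-h(\delta)-\mathbb E\,D\big(p(\cdot|X,S)\,\big\|\,\tilde p(\cdot|Z,V,S)\big),
\end{aligned}\tag{12}$$
where $D$ is relative entropy. The first inequality is Gibbs' inequality. For the second, $P(Y\ne S)\le\gamma<\frac12$ gives $-\mathbb E\log q(Y|S)\le h(\gamma)$. Also, given $(Z,V,X,S)$, the bit $Y$ has law $p(\cdot|X,S)$, whose entropy is $h(\delta)$. Thus $\Delta$ is at least the expected divergence in (12), and in particular $\Delta\ge0$.

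Next we guess $S$ from $(Z,V)$. Put
$$a=\log\frac{1-\delta}{\delta},\qquad b=\log\frac{1-\gamma}{\gamma},\qquad \Lambda=\log\frac{p(V|Y=1,Z)}{p(V|Y=0,Z)} .$$
The two laws compared in (12) have log-odds $\pm a$ and $\Lambda-(-1)^Sb$. Since $0<b<a$, the sets
$$\mathcal L_0=\{b+a,\ b-a\},\qquad\mathcal L_1=\{-b+a,\ -b-a\}$$
are at distance $2\sigma$, where $\sigma=\min\{b,a-b\}>0$. Let $\hat S$ be the index of the set nearer to $\Lambda$, with ties resolved as 0. This is a function of $(Z,V)$.

If $\hat S\ne S$, then $\Lambda$ is at distance at least $\sigma$ from $\mathcal L_S$, so the two log-odds differ by at least $\sigma$. A binary divergence increases as the log-odds of its second argument move away from those of its first. On the event $\hat S\neq S$, the divergence in (12) is therefore at least a constant $c>0$ depending only on $a$ and $\sigma$. Hence $P(\hat S\ne S)\le\Delta/c$. For $\Delta\le c/2$, Fano's inequality gives
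$$H(S|Z,V)\le h(\Delta/c).\tag{13}$$

It remains to remove $V$. By the chain rule,
$$C_1-\Delta=I(V;Y|S,Z)-I(V;S|Y,Z).$$
Since $I(V;Y|S,Z)\le H(Y\oplus S)-h(\delta)\le C_1$, we get $I(V;S|Y,Z)\le\Delta$. With (13), this yields
$$H(S|Y,Z)\le\Delta+h(\Delta/c).$$

Finally, generate $N$ as a fair bit with probability $2\delta$ and as $0$ otherwise. In the first case $Y$ is independent of $(S,Z)$. Conditioning on which case occurred shows that $H(S|Y,Z)\ge2\delta H(S|Z)$. ∎
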